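# Images of affine space in the optimal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r$ be a morphism from an affine space to a variety. We prove that every constructible set lying between the image of $r$ and its closure is the image of a morphism from $\mathbb A^n$, where $n$ is the dimension of the set. In particular, every $n$-dimensional variety dominated by an affine space is an image of $\mathbb A^n$. This settles the dimension problem for images of affine spaces. We also answer Forstnerič's question on strongly dominating morphisms onto non-complete elliptic varieties. Finally, we prove that every smooth variety admitting a birational morphism from affine space is elliptic in the sense of Gromov.

## 1. Introduction

The ground field $k$ is algebraically closed of characteristic zero. Varieties are integral and separated. They may be singular and need not be quasi-projective.

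A morphism $f:T\to X$ of smooth varieties is *strongly dominating* if every point of $X$ has a preimage at which $f$ is smooth. A smooth variety $X$ is *elliptic* [Gro] if it has a *dominating spray*. This is a vector bundle $p:\mathcal E\to X$ with a morphism $\gamma:\mathcal E\to X$ such that, for all $x$, we have $\gamma(0_x)=x$ and $\gamma|_{\mathcal E_x}$ is smooth at $0_x$. Ellipticity is equivalent to subellipticity [KZ].

### The problems

Following Arzhantsev [Arz], call a variety an *A-image* if it admits a surjective morphism from some affine space.

**Problem 1.** Is every $n$-dimensional A-image an image of $\mathbb A^n$?

This is recorded as open in [Bar], with references to Arzhantsev and Forstnerič. Even the case of open subsets of $\mathbb A^n$, studied in [Bar, BT], was only partly understood.

**Problem 2** (Forstnerič [For]; see [Kus, §1]). Does every elliptic variety of dimension $n$, complete or not, admit a strongly dominating morphism from $\mathbb A^n$?

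### Previous results

The best results known to me are the following. Throughout, $n=\dim X$.

- Forstnerič [For, Theorem 1.6] solved Problem 2 for complete varieties over $\mathbb C$.
- Kusakabe [Kus] proved that every elliptic variety admits a strongly dominating morphism from $\mathbb A^{n+1}$.
- Arzhantsev, Kaliman and Zaidenberg [AKZ] proved that every complete unirational variety is an image of $\mathbb A^{n+1}$, and of $\mathbb A^n$ if $k=\mathbb C$.
- Barth [Bar] constructed surjections $\mathbb A^n\to\mathbb A^n\setminus Z$ for special closed sets $Z$. Barth and Truong [BT] did so for a suitable birational model $Z$ of any given variety of dimension at most $n-2$.

### New results

**Theorem A.** Let $r:\mathbb A^N\to Y$ be a morphism to a variety, and let $C$ be a constructible set with
$$r(\mathbb A^N)\subseteq C\subseteq\overline{r(\mathbb A^N)}.$$
Put $n=\dim C$. Then there is a morphism $f:\mathbb A^n\to Y$ with $f(\mathbb A^n)=C$.

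**Corollary 1.1.**

1. For a variety $X$ of dimension $n$, the following are equivalent: $X$ admits a dominant morphism from an affine space; $X$ is an A-image; $X$ is an image of $\mathbb A^n$.
2. Every constructible subset of $\mathbb A^n$ whose complement has codimension at least two is the image of a polynomial map $\mathbb A^n\to\mathbb A^n$. For nonempty open subsets this condition is also necessary.
3. If $X'\to X$ is a proper birational morphism, then $X'$ is an A-image if and only if $X$ is.

Part 1 solves Problem 1, and shows that dominance alone suffices. The next theorem solves Problem 2.

**Theorem B.** Let $X$ be a smooth variety of dimension $n$.

1. If $X$ admits a strongly dominating morphism from some affine space, then it admits one from $\mathbb A^n$.
2. Suppose that $X$ is elliptic, and let $S$ be a smooth affine variety with $\dim S\ge n$. Every morphism $S\to X$ is joined, by a morphism $S\times\mathbb A^1\to X$, to a strongly dominating one. In particular, there is a strongly dominating morphism $\mathbb A^n\to X$.

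The construction behind Theorem A also produces new elliptic varieties. Say that $X$ has *property (R)* if there are a closed set $\Sigma\subset\mathbb A^N$ of codimension at least two and a morphism $\mathbb A^N\setminus\Sigma\to X$ that has a section over a nonempty open subset of $X$.

**Theorem C.** Every smooth variety with property (R) is elliptic. In particular, a smooth variety is elliptic if it contains $\mathbb A^n$ as an open subset, or merely admits a birational morphism from $\mathbb A^n$. So is every smooth variety obtained from one with property (R) by a sequence of blowups and blowdowns.

For complete varieties, (R) is retract rationality, and Theorem C is due to Banecki [Ban] and Kaliman [Kal]. In the non-complete case, Lárusson and Truong [LT] treated a single smooth blowup of $\mathbb A^n\setminus\Sigma$, and [KKT] treated a single smooth blowup of a locally stably flexible variety. Theorem C answers Gromov's question on the birational invariance of ellipticity within the class (R). It does not answer that question in general.

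### Method and credits

The starting point is the key idea of Bodnár, Hauser, Schicho and Villamayor [BHSV, Proposition 2.1]. However complicated a subvariety is, a generic projection identifies it Zariski locally with a hypersurface of an affine space, where one can compute with its single equation.

We apply this to a divisor at infinity lying over points that $r$ misses. We realize an open piece of this divisor as a closed hypersurface $H\subset\mathbb A^n$. We then precompose $r$ with a map $\psi:\mathbb A^n\setminus H\to\mathbb A^n$ having prescribed poles along $H$. The composite extends across $H$, where it takes new values. The poles also allow us to choose $\psi$ finite, so no old value is lost.

Several ingredients have precedents. The étale form of the projection argument is as in Gabber's presentation lemma [CHK]. Making a local hypersurface closed goes back to [BMS, Jel], and was used to extend regular maps in [LT, §2]. The control of denominators in Section 3 follows Gromov's localization lemma [Gro, 3.5.B] and is close to an argument in [Ban]. Theorem B is proved separately, by combining Kusakabe's interpolation step with a dimension count.

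## 2. Divisors as closed hypersurfaces

Write $k[y]=k[y_1,\dots,y_m]$. For a function $g$ on $V$, write $V_g=\{g\ne0\}$.

**Lemma 2.1.** Let $V$ be a smooth affine variety of dimension $m$. Let $0\neq\delta\in\mathcal O(V)$, and let $v\in V$ satisfy $\delta(v)=0$. Then there are an affine open neighbourhood $W$ of $v$, an étale morphism $\sigma:W\to\mathbb A^m$ and a polynomial $F\in k[y]$ such that

- $\sigma^*F$ generates the ideal $\delta\,\mathcal O(W)$;
- $\sigma^*$ induces an isomorphism $k[y]/(F)\cong\mathcal O(W)/(\delta)$.

*Proof.* Let $\Delta=\operatorname{Spec}\mathcal O(V)/(\delta)$. It has dimension $m-1$ and may be reducible or nonreduced.

*Step 1: generic projection.* Embed $V$ as a closed subvariety of an affine space with $v=0$. Choose general linear forms $y'=(y_1,\dots,y_{m-1})$. By Noether normalization, $y':\Delta\to\mathbb A^{m-1}$ is finite. The scheme $\Gamma=V\cap\{y'=0\}$ is a smooth curve, by Bertini's theorem away from $0$ and by transversality at $0$.

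A general linear form $\ell$ separates the points of the finite scheme $\Delta_0=\Delta\cap\Gamma$ and has nonzero differential on $\Gamma$ at each of them. Hence $\ell$ embeds $\Delta_0$ in $\mathbb A^1$, and $\pi=(y',\ell):V\to\mathbb A^m$ is étale at the points of $\Delta_0$.

The cokernel of $k[y',\ell]\to\mathcal O(\Delta)$ is a finite $k[y']$-module that vanishes modulo $(y')$. By Nakayama's lemma it is annihilated by some $c\in k[y']$ with $c(0)\neq0$. Thus $\mathcal O(\Delta_c)$ is generated by $y'$, $\ell$ and $1/c$.

The points of $\Delta$ at which $\pi$ is not étale have closed image in $\mathbb A^{m-1}$, and this image misses $0$. Multiplying $c$ by a suitable polynomial, we may assume that $\pi$ is étale along $\Delta_c$.

*Step 2: making the image closed.* On $V_c$ put
$$\sigma=(y',\ \ell+1/c).$$
This differs from $\pi$ by an automorphism of $\{c\ne0\}\subset\mathbb A^m$, so it is étale along $\Delta_c$.

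Let $B\subseteq\mathcal O(\Delta_c)$ be the subalgebra generated by the components of $\sigma$. On $\Delta_c$ the function $\ell$ is integral over $k[y']$. Hence $1/c=(\ell+1/c)-\ell$ is integral over $B$. Multiplying an integral equation of degree $j$ by $c^{j-1}$ gives $1/c\in B$. Then $\ell\in B$, so $B=\mathcal O(\Delta_c)$. Therefore $\sigma$ maps $\Delta_c$ isomorphically onto a closed subscheme $H\subset\mathbb A^m$.

*Step 3: shrinking.* Let $V'\subseteq V_c$ be the étale locus of $\sigma$. The étale morphism $V'\cap\sigma^{-1}(H)\to H$ has a section with image $\Delta_c$, and such a section is an open immersion. So there is an open set $V''\subseteq V'$ with $V''\cap\sigma^{-1}(H)=\Delta_c$ as schemes. Choose $g\in\mathcal O(V_c)$ equal to $1$ on $\Delta_c$ and to $0$ on $V_c\setminus V''$, and put $W=(V_c)_g$.

The ideal of $H$ now generates $\delta\,\mathcal O(W)$. By faithful flatness of the maps of local rings, it is locally principal. Since $k[y]$ is factorial, it is generated by one polynomial $F$. ∎

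We record two consequences. Regard $k[y]$ as a subring of $\mathcal O(W)$. Iterating $\mathcal O(W)=k[y]+F\,\mathcal O(W)$ gives $\mathcal O(W)=k[y]+F^j\mathcal O(W)$ for every $j$. Dividing by powers of $F$, we get
$$\mathcal O(W)[1/\delta]=k[y][1/F]+\delta^d\,\mathcal O(W)\qquad\text{for every }d\ge0.\tag{1}$$

Also, for a rational function $g$ on $\mathbb A^m$ and a point $w\in W$,
$$\sigma^*g\text{ is regular at }w\ \Longrightarrow\ g\text{ is regular at }\sigma(w).\tag{2}$$
Indeed, write $g=g_1/g_2$. Faithful flatness gives $g_1\in g_2\mathcal O_{W,w}\cap\mathcal O_{\mathbb A^m,\sigma(w)}=g_2\mathcal O_{\mathbb A^m,\sigma(w)}$.

## 3. Prescribing poles

**Proposition 3.1.** Let $V,\delta,W,\sigma,F$ be as in Lemma 2.1, and put $H=\{F=0\}$. Let $X$ be a variety, and let
$$r:\mathbb A^N\to X,\qquad \varphi:V\to X,\qquad a:V_\delta\to\mathbb A^N$$
be morphisms with $r\circ a=\varphi$ on $V_\delta$. Assume that $\varphi(V)$ lies in an affine open set $X_0\subseteq X$.

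Then there is an integer $d\ge1$ with the following property. If $\psi\in k[y][1/F]^N$ satisfies
$$\sigma^*\psi-a\in\delta^d\,\mathcal O(W)^N,\tag{3}$$
then $r\circ\psi:\mathbb A^m\setminus H\to X$ extends to a morphism $R:\mathbb A^m\to X$, and
$$R(\sigma(w))=\varphi(w)\qquad\text{for all }w\in W\text{ with }\delta(w)=0.$$
Solutions $\psi$ of (3) exist, and adding an element of $F^dk[y]^N$ to a solution gives another solution.

*Proof.* The last sentence holds for any $d$, by (1) and because $\sigma^*F\in\delta\,\mathcal O(W)$.

Define $\rho:V_\delta\times\mathbb A^N\to X$ by $\rho(u,\xi)=r(a(u)+\xi)$. The closed set $\rho^{-1}(X\setminus X_0)$ is disjoint from $\{\xi=0\}$. Hence some $Q\in\mathcal O(V_\delta)[\xi]$ vanishes on it and satisfies $Q(u,0)=1$.

Let $x_1,\dots,x_l$ generate $\mathcal O(X_0)$. After replacing $Q$ by a power, we can write
$$\rho^*x_j=P_j/Q,\qquad P_j\in\mathcal O(V_\delta)[\xi],\qquad P_j(u,0)=\varphi^*x_j .$$
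Choose $d\geq 1$ so that $\delta^{d-1}$ clears the denominators of all coefficients of $Q$ and of the $P_j$.

Let $\sigma^*\psi=a+\delta^db$ with $b\in\mathcal O(W)^N$. Substituting $\xi=\delta^db$ in $Q$ and $P_j$ gives functions
$$\widetilde Q\in1+\delta\,\mathcal O(W),\qquad \widetilde P_j\in\varphi^*x_j+\delta\,\mathcal O(W).$$
On the nonempty open set $\{\delta\widetilde Q\ne0\}$, the map $r\circ\psi\circ\sigma$ takes values in $X_0$ and has coordinates $\widetilde P_j/\widetilde Q$. So the rational functions $(r\circ\psi)^*x_j$ are defined, and their pullbacks to $W$ are $\widetilde P_j/\widetilde Q$.

If $\delta(w)=0$, these pullbacks are regular at $w$ with values $x_j(\varphi(w))$. By (2), the rational map $r\circ\psi$ is regular at $\sigma(w)$, with value $\varphi(w)$. Every point of $H$ is of the form $\sigma(w)$ with $\delta(w)=0$. So $r\circ\psi$ is regular on all of $\mathbb A^m$. ∎

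## 4. Proof of Theorem A

The first lemma ensures that no values are lost.

**Lemma 4.1.** Let $H=\{F=0\}\subset\mathbb A^n$ be a hypersurface, and let $d,e\ge1$. Suppose that the first component of $\psi_0\in k[y][1/F]^n$ is $P/F^e$, where the polynomial $P$ has no zero on $H$. Then some $\psi\in\psi_0+F^dk[y]^n$ defines a finite surjective morphism $\mathbb A^n\setminus H\to\mathbb A^n$.

*Proof.* Let $B$ be the $k$-algebra generated by $P/F^e$ and all elements of $F^dk[y]$. The polynomials $P$ and $F$ generate the unit ideal. So, for every $j\geq 1$, the algebra $B$ contains
$$(P/F^e)^jF^dk[y]+F^dk[y]=F^{d-je}\bigl(P^jk[y]+F^{je}k[y]\bigr)=F^{d-je}k[y].$$
Thus $B=k[y][1/F]$. This algebra is finitely generated. Hence there is a tuple $g=(g_1,\dots,g_s)$ of elements of $F^dk[y]$ such that
$$(\psi_0,g):\mathbb A^n\setminus H\longrightarrow\mathbb A^{n+s}$$
is a closed embedding.

By Noether normalization, a general linear map $\mathbb A^{n+s}\to\mathbb A^n$ is finite on the image. Its first $n\times n$ block is invertible. Composing with the inverse of that block gives a finite morphism $\psi=\psi_0+Mg$, where $M$ is a constant matrix. Source and target have the same dimension, so $\psi$ is surjective. ∎

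**Proposition 4.2.** Let $X$ be a variety of dimension $n$, and let $r:\mathbb A^n\to X$ be dominant. Let $Z^\circ\subset X$ be an irreducible locally closed set disjoint from $r(\mathbb A^n)$. Then there is a morphism $R:\mathbb A^n\to X$ with
$$R(\mathbb A^n)=r(\mathbb A^n)\cup Z',$$
where $Z'$ is a dense constructible subset of $Z^\circ$.

*Proof.* Let $Z$ be the closure of $Z^\circ$. Since $r(\mathbb A^n)$ contains a dense open set, $Z\ne X$.

*Step 1: a divisor at infinity over $Z$.* Take the closure of the graph of $r$ in $\mathbb P^n\times X$, blow up the preimage of $Z$, and normalize. We obtain a normal variety $\widetilde V$ of dimension $n$ with morphisms
$$\alpha:\widetilde V\to\mathbb P^n,\qquad\varphi:\widetilde V\to X.$$
The morphism $\varphi$ is proper and dominant, hence surjective. On $\alpha^{-1}(\mathbb A^n)$ we have $\varphi=r\circ\alpha$.

The set $\varphi^{-1}(Z)$ is the support of a Cartier divisor and maps onto $Z$. Choose a prime divisor $E\subseteq\varphi^{-1}(Z)$ that dominates $Z$. A general point of $E$ maps into $Z^\circ$, so it cannot lie in $\alpha^{-1}(\mathbb A^n)$.

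Write $\alpha$ in affine coordinates as a tuple $a=(a_1,\dots,a_n)$ of rational functions. Since $\widetilde V$ is normal, some $a_i$ has a pole along $E$. We may assume that it is $a_1$, with a pole of order $e\ge1$.

A normal variety is smooth in codimension one. So we can choose a smooth affine open set $V\subseteq\widetilde V$ that meets $E$ and is small enough that:

- the ideal of $E\cap V$ is generated by one function $\delta$;
- all $a_i$ lie in $\mathcal O(V_\delta)$, and $\delta^ea_1$ is a unit of $\mathcal O(V)$;
- $\varphi(V)$ lies in an affine open subset of $X$;
- $\varphi(E\cap V)\subseteq Z^\circ$.

*Step 2: moving the divisor into $\mathbb A^n$.* Apply Lemma 2.1 at a point of $E\cap V$, and then Proposition 3.1 with $m=N=n$. Let $\psi_0$ be a solution of (3), and let $P$ be $F^e$ times its first component. By (3), the function $\sigma^*P$ is regular on $W$ and has no zero on $E\cap W$. By (2), $P$ is a polynomial, and it has no zero on $H$.

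Lemma 4.1 now gives a solution $\psi$ of (3) with $\psi(\mathbb A^n\setminus H)=\mathbb A^n$. Let $R:\mathbb A^n\to X$ be the extension of $r\circ\psi$ given by Proposition 3.1. Then
$$R(\mathbb A^n\setminus H)=r(\mathbb A^n),\qquad R(H)=\varphi(E\cap W).$$
The set $Z'=\varphi(E\cap W)$ is constructible and dense in $Z^\circ$. ∎

**Proof of Theorem A.** Let $X=\overline{r(\mathbb A^N)}$, a variety of dimension $n$. The case $n=0$ is trivial. By generic smoothness, the restriction of $r$ to a suitable $n$-dimensional affine subspace dominates $X$. So there exist dominant morphisms $f:\mathbb A^n\to X$ with image contained in $C$.

Since $X$ is noetherian, we can choose such an $f$ for which the closed set
$$D(f)=\overline{C\setminus f(\mathbb A^n)}$$
is minimal. Suppose that $D(f)\neq\varnothing$, and let $Z$ be one of its irreducible components. The constructible set $C\setminus f(\mathbb A^n)$ contains a dense open subset $Z^\circ$ of $Z$.

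Proposition 4.2 gives a morphism $R$ whose image lies in $C$, contains $f(\mathbb A^n)$, and contains a dense open subset of $Z$. Then $D(R)\subsetneq D(f)$, a contradiction. Hence $f(\mathbb A^n)=C$. ∎

For the corollary we need the following standard consequence of the shear construction of Gromov and Winkelmann.

**Lemma 4.3.** Let $\Sigma\subset\mathbb A^N$ be closed of codimension at least two, and let $p_0\notin\Sigma$. There is a morphism $\beta:\mathbb A^N\to\mathbb A^N\setminus\Sigma$ that maps a neighbourhood of $0$ isomorphically onto a neighbourhood of $p_0$.

*Proof.* A general line through $p_0$ misses the closure of $\Sigma$ in $\mathbb P^N$. Choose a basis $\mathbf e_1,\dots,\mathbf e_N$ of directions of such lines. Projection along $\mathbf e_i$ is finite on $\Sigma$, and the image of $\Sigma$ misses that of $p_0$. So there is a polynomial $g_i$, invariant under translation along $\mathbf e_i$, that vanishes on $\Sigma$ but not at $p_0$.

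Define
$$p_i=p_{i-1}+t_i\,g_i(p_{i-1})\,\mathbf e_i,\qquad \beta(t_1,\dots,t_N)=p_N .$$
At each step, either $p_i=p_{i-1}$ or $g_i(p_i)=g_i(p_{i-1})\ne0$. By induction, $p_i\notin\Sigma$.

The $i$-th coordinate of $\beta-p_0$ is $t_iG_i(t_1,\dots,t_{i-1})$, where $G_i(0)=g_i(p_0)\ne0$. Hence $\beta$ has a rational inverse that is regular at $p_0$. ∎

**Proof of Corollary 1.1.** Part 1 is Theorem A with $C=Y=X$.

For part 2, let $\Sigma$ be the closure of the complement, and apply Theorem A to the map $\beta$ of Lemma 4.3. Conversely, a dominant polynomial map cannot omit a hypersurface, since its equation would pull back to a nonconstant unit.

For part 3, a surjection onto $X'$ gives one onto $X$. Conversely, by the valuative criterion of properness, a dominant morphism $\mathbb A^N\to X$ lifts to $X'$ outside a closed set of codimension at least two. Compose the lift with $\beta$ and apply part 1. ∎

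## 5. Proof of Theorem B

The case $n=0$ is trivial, so let $n\ge1$.

**Lemma 5.1.** For every $b\geq 0$ there is an $(n+1)$-dimensional subspace $\mathcal P\subset k[\lambda]$ in which every nonzero element has more than $b$ simple roots.

*Proof.* Choose integers $e_0>b$ and $e_j>2e_{j-1}+b$ for $1\le j\le n$. Let $\mathcal P$ be spanned by the polynomials $\lambda^{e_j}-1$. Let $q\in\mathcal P$ be nonzero, of degree $e_j$. The case $j=0$ is clear.

If $j\ge1$, the polynomial $\lambda q'-e_jq$ has degree at most $e_{j-1}$. It is nonzero, because $q(1)=0$ shows that $q$ is not a monomial. A root of $q$ of multiplicity $\mu\ge2$ is a root of $\lambda q'-e_jq$ of multiplicity at least $\mu-1\ge\mu/2$. Hence $q$ has at least $e_j-2e_{j-1}>b$ simple roots. ∎

**Proposition 5.2.** Let $S$ be a smooth affine variety with $\dim S\ge n$. Let $G:S\times\mathbb A^N\to X$ be a morphism such that $G(s,\cdot)$ is strongly dominating for every $s\in S$. Then there is a morphism $P:S\to\mathbb A^N$ such that $G_P(s)=G(s,P(s))$ is strongly dominating.

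*Proof.* *Step 1: reduction to one parameter* (compare [Kus, §3]). Let $x\in X$. Choose $(s,\xi)$ such that $G(s,\xi)=x$ and $G(s,\cdot)$ is smooth at $\xi$. By prescribing $P(s)=\xi$ and the differential of $P$ at $s$, we can make the differential of $G_P$ at $s$ any linear map $T_sS\to T_xX$. In particular, we can make it surjective.

Smooth morphisms are open. So there are finitely many $P_1,\dots,P_l$ such that the images of the smooth loci of the $G_{P_j}$ cover $X$.

The open sets $\{s: G(s,\xi)\ne G(s,0)\}$, for $\xi\in\mathbb A^N$, cover $S$. Adding finitely many constant maps to our list, we may therefore assume that for no $s$ are all the points $G_{P_j}(s)$ equal.

By Lagrange interpolation, choose $\Pi:S\times\mathbb A^1\to\mathbb A^N$ with $\Pi(s,j)=P_j(s)$ for all $j$. Put
$$h(s,t)=G(s,\Pi(s,t)).$$
Then $h$ is strongly dominating, and it is nonconstant on every line $\{s\}\times\mathbb A^1$. It suffices to find $\tau\in\mathcal O(S)$ such that the restriction of $h$ to the graph $\{t=\tau(s)\}$ is strongly dominating.

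*Step 2: a uniform bound.* Let $s_1,\dots,s_L$ generate $\mathcal O(S)$. Let $\Omega_i\subseteq X\times\mathbb A^1$ be the image of the smooth locus of
$$(h,s_i):S\times\mathbb A^1\to X\times\mathbb A^1 .$$
It is open. We claim that for each $x\in X$, some fibre $(\Omega_i)_x$ is nonempty.

Let $T$ be a component of the intersection of $h^{-1}(x)$ with the smooth locus of $h$. It is smooth of positive dimension. It does not lie in a line $\{s\}\times\mathbb A^1$, since $h$ would then be constant on that line. So some $s_i$ is nonconstant on $T$, and has nonzero differential at some point of $T$. At that point $(h,s_i)$ is smooth, which proves the claim.

The finite fibres of a morphism of finite type have bounded cardinality. Applying this to the complements of the $\Omega_i$, we find $b$ such that every nonempty fibre $(\Omega_i)_x$ omits at most $b$ points of $\mathbb A^1$. Take $\mathcal P$ from Lemma 5.1 for this $b$.

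*Step 3: a dimension count.* Let $\Lambda\subset\mathcal O(S\times\mathbb A^1)$ be the span of $t$ and all $q(s_i)$, for $q\in\mathcal P$ and $1\le i\le L$. Call a pair $([g],x)\in\mathbb P(\Lambda)\times X$ *good* if $(x,0)$ lies in the image of the smooth locus of $(h,g)$.

The good pairs form an open set. Indeed, the morphism
$$(\Lambda\setminus0)\times(S\times\mathbb A^1)\to(\Lambda\setminus0)\times X\times\mathbb A^1,\qquad(g,z)\mapsto(g,h(z),g(z)),$$
is smooth at $(g,z)$ exactly when $(h,g)$ is smooth at $z$, and the image of its smooth locus is open. Let $\mathcal B$ be the closed set of pairs that are not good.

Fix $x$, and choose $i$ with $(\Omega_i)_x\ne\varnothing$. Every nonzero $q\in\mathcal P$ has a simple root in $(\Omega_i)_x$, so $([q(s_i)],x)$ is good. Since $s_i$ is nonconstant, the classes $[q(s_i)]$ form an $n$-dimensional linear subspace of $\mathbb P(\Lambda)$. The closed set $\mathcal B_x$ misses this subspace, so it has codimension at least $n+1$.

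As $\dim X=n$, it follows that $\dim\mathcal B<\dim\mathbb P(\Lambda)$. Thus a general $[g]$ is good for every $x$. A general $g$ has a nonzero coefficient of $t$, so after scaling $g=t-\tau(s)$. For each $x$ there is then a point of $\{g=0\}$ over $x$ at which $(h,g)$ is smooth. The restriction of $h$ to $\{g=0\}$ is smooth at that point. ∎

**Proof of Theorem B.** For part 1, let $r:\mathbb A^N\to X$ be strongly dominating. Apply Proposition 5.2 with $S=\mathbb A^n$ and $G(s,\xi)=r(\xi)$.

For part 2, let $(\mathcal E,p,\gamma)$ be a dominating spray. Let $f:T\to X$ be any morphism from an affine variety. Finitely many sections generate $f^*\mathcal E$. They give a morphism $f^+:T\times\mathbb A^M\to X$ such that $f^+(z,\cdot)$ is a linear surjection onto $\mathcal E_{f(z)}$ followed by $\gamma$. In particular, $f^+(z,0)=f(z)$ and $f^+(z,\cdot)$ is dominant.

Given $f:S\to X$, put $G=(f^+)^+$. As in [Kus, §3], each $G(s,\cdot)$ is strongly dominating. To see this, note that $(p,\gamma):\mathcal E\to X\times X$ is smooth exactly where $\gamma$ is smooth along the fibres of $p$. The image $\Omega$ of this locus is an open neighbourhood of the diagonal. For $x\in X$, the nonempty open set $\{x':(x',x)\in\Omega\}$ contains a point $f^+(s,\xi)$. Then $G(s,\xi,\cdot)$ is smooth at some preimage of $x$.

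Take $P$ from Proposition 5.2. The morphism $(s,t)\mapsto G(s,tP(s))$ equals $f$ at $t=0$, and it is strongly dominating at $t=1$. ∎

## 6. Proof of Theorem C

We use the localization theorem of Gromov and Kaliman–Zaidenberg ([Gro, 3.5.B], [KZ, Theorem 1.1]):

> A smooth variety $X$ is elliptic if every point has an open neighbourhood $U$ with a morphism $\gamma:U\times\mathbb A^M\to X$ such that, for all $u\in U$, we have $\gamma(u,0)=u$ and $\gamma(u,\cdot)$ is smooth at $0$.

Let $X$ be smooth of dimension $n$ with property (R). Apply Lemma 4.3 with $p_0$ in the image of the given section. Precomposing with $\beta$, we obtain a morphism $r:\mathbb A^N\to X$, defined on the whole affine space, that has a rational section $a$.

Fix $x\in X$ and an affine neighbourhood $X_0$ of $x$. Choose $0\neq q\in\mathcal O(X_0)$ such that $a$ is regular where $q\ne0$. Let $t$ be the coordinate on $\mathbb A^1$. Apply Lemma 2.1 and Proposition 3.1 to
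$$V=X_0\times\mathbb A^1,\qquad v=(x,0),\qquad\delta=qt,\qquad\varphi(u,t)=u,$$
with $a$ regarded as a morphism on $V_\delta$. We obtain $\sigma:W\to\mathbb A^{n+1}$ and $R:\mathbb A^{n+1}\to X$ such that
$$R(\sigma(u,0))=u\qquad\text{on the neighbourhood }U=\{u:(u,0)\in W\}\text{ of }x.$$
Differentiating this identity shows that $R$ is smooth at each point $\sigma(u,0)$. So
$$\gamma(u,\xi)=R(\sigma(u,0)+\xi)$$
satisfies the hypothesis of the localization theorem. Hence $X$ is elliptic.

It remains to check that (R) is preserved in both directions by a proper birational morphism $X'\to X$. It passes from $X'$ to $X$ by composition. Conversely, a dominant morphism $\mathbb A^N\setminus\Sigma\to X$ lifts to $X'$ outside a further closed set of codimension at least two. The lift is defined over the open set where $X'\to X$ is an isomorphism, so it still has a rational section. ∎

**Example.** For integers $d,\mu,\nu\ge2$, the smooth threefold
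$$X=\{x+x^dy+z^\mu+t^\nu=0\}\subset\mathbb A^4$$
is elliptic. This family contains the Koras–Russell threefolds of the first kind.

To see this, fix $\varepsilon$ with $\varepsilon^\nu=-1$ and put $t=\varepsilon+xu$. Since $-x-t^\nu\equiv1\pmod x$, there is $P\in k[x,u]$ with $P^\mu\equiv-x-t^\nu\pmod{x^d}$. Put $z=P+x^dw$. Then $y=-(x+z^\mu+t^\nu)/x^d$ is a polynomial in $x,u,w$. This defines a birational morphism $\mathbb A^3\to X$, so Theorem C applies. For the Russell cubic, $(d,\mu,\nu)=(2,2,3)$, ellipticity also follows from Poloni's recent theorem that its cylinder is flexible [Pol].
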